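\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[textwidth=15cm,textheight=22.7cm,centering]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{claim}{Claim}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Shadowing, generalized hyperbolicity and monodromy]{Shadowing, Generalized Hyperbolicity and the Monodromy of Eigenspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shadowing is known to be equivalent to generalized hyperbolicity on separable Hilbert spaces, but not on all Banach spaces. We show that an operator on an arbitrary complex Banach space is generalized hyperbolic if and only if its right spectrum misses the unit circle and its eigenspaces over the circle have trivial monodromy. As a consequence, the equivalence with shadowing holds on every Hilbert space and on every $\ell^1(\Gamma)$, real or complex, separable or not, and also for noninvertible operators. It holds on no other $L^p$-space and on no other separable nonreflexive Banach lattice. The monodromy condition cannot be dropped: on $L^p[0,1]$, $1<p<\infty$, $p\ne2$, there is a nonempty open set of pseudo-hyperbolic operators that are not generalized hyperbolic.
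\end{abstract}

\maketitle

\section{Introduction and main results}

Every generalized hyperbolic operator has the shadowing property~\cite{Ber}. The converse was asked in \cite[Problem~5.0.3]{Dani}, and the answer is now known to depend on the space \cite{P,MNST}. In this paper, we identify exactly what an operator with the shadowing property needs in order to be generalized hyperbolic, and we use this to decide the question on the classical Banach spaces. We begin with the notation.

Banach spaces are complex unless stated otherwise. We write $L(X,Y)$ for the space of bounded linear operators from $X$ to $Y$, $L(X)=L(X,X)$, $GL(X)$ for the group of invertible elements of $L(X)$, and $GL_0(X)$ for the component of the identity in $GL(X)$. The components of $GL(X)$ are path connected. Right and left inverses are always bounded and linear. For $T\in L(X)$, let $r(T)=\lim\|T^n\|^{1/n}$ and
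\begin{align*}
\sigma_s(T)&=\{\,\lambda\in\C\mid \lambda I-T\text{ is not surjective}\,\},\\
\sigma_r(T)&=\{\,\lambda\in\C\mid \lambda I-T\text{ is not right invertible}\,\}.
\end{align*}
The unit circle is denoted by $\T$.

An operator $T\in GL(X)$ has the \emph{shadowing property} if for each $\epsilon>0$ there is $\delta>0$ with the following property: whenever $\|x_{n+1}-Tx_n\|\le\delta$ for all $n\in\Z$, some $v\in X$ satisfies $\|x_n-T^nv\|\le\epsilon$ for all $n\in\Z$. Restricting to $n\geq0$ defines the \emph{positive shadowing property}, which makes sense for all $T\in L(X)$. Dragi\v cevi\'c and Pituk described both properties spectrally.

\begin{theorem}[{\cite[Theorems~2.2 and~2.4]{DP}}]\label{thm:DP}
An operator $T\in GL(X)$ has the shadowing property if and only if $\sigma_s(T)\cap\T=\emptyset$. The same condition characterizes the positive shadowing property of $T\in L(X)$.
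\end{theorem}

An operator $T\in L(X)$ is \emph{generalized hyperbolic} (see \cite{Ber,Cir} and, for noninvertible operators, \cite[Section~5]{BP}) if $X=M\oplus N$ with closed subspaces $M$ and $N$ such that
\begin{itemize}
\item $T(M)\subseteq M$ and $r(T|_M)<1$;
\item $T|_N$ is injective, $T(N)$ is closed and contains $N$, and $r\bigl((T|_N)^{-1}|_N\bigr)<1$.
\end{itemize}
For invertible $T$, the second condition reads $T^{-1}(N)\subseteq N$ and $r(T^{-1}|_N)<1$. We say that \emph{the conjecture holds on $X$} if every $T\in GL(X)$ with the shadowing property is generalized hyperbolic. The closest earlier results are the following.

\begin{theorem}\label{thm:known}
\textup{(a)} \textup{(Pituk \cite[Theorem~B]{P})} The conjecture holds on separable complex Hilbert spaces.

\textup{(b)} \textup{(Messaoudi et al.\ \cite[Theorem~3.9]{MNST})} The conjecture fails on $\ell^p$ for $1<p<\infty$, $p\neq2$.
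\end{theorem}

A further counterexample, built from the quotient map $\ell^\infty\to\ell^\infty/c_0$, is given in \cite[Theorem~A]{P}. The nonseparable Hilbert case was left open in~\cite{P}. Our first theorem settles it. It also removes the assumptions of invertibility and of complex scalars, and shows that Hilbert spaces are not the only classical spaces on which the conjecture holds.

\begin{maintheorem}\label{thm:A}
Let $X$ be a real or complex Banach space isomorphic to a Hilbert space or to $\ell^1(\Gamma)$ for some set $\Gamma$. An operator $T\in GL(X)$ has the shadowing property if and only if it is generalized hyperbolic. An operator $T\in L(X)$ has the positive shadowing property if and only if it is generalized hyperbolic.
\end{maintheorem}

In the opposite direction, we extend Theorem~\ref{thm:known}(b).

\begin{maintheorem}\label{thm:B}
\textup{(a)} If $X$ has a complemented subspace isomorphic to $c_0$, or to $\ell^p$ with $1<p\le\infty$, $p\ne2$, then the conjecture fails on $X$.

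\textup{(b)} If $X$ is separable and has a complemented subspace isomorphic to $\ell^1$, then the conjecture holds on $X$ if and only if $X$ is isomorphic to $\ell^1$.
\end{maintheorem}

\begin{corollary}\label{cor:classical}
\textup{(a)} Let $\mu$ be a $\sigma$-finite measure and $1\le p\le\infty$, and let $L^p(\mu)$ be infinite-dimensional. The conjecture holds on $L^p(\mu)$ if and only if either $p=2$, or $p=1$ and $\mu$ is purely atomic.

\textup{(b)} The conjecture holds on a separable nonreflexive Banach lattice if and only if the lattice is isomorphic to $\ell^1$ as a Banach space. In particular, it fails on $c_0$, $C[0,1]$ and $L^1[0,1]$.
\end{corollary}

The counterexamples in \cite{P,MNST} and in Theorem~\ref{thm:B} all satisfy $\sigma_r(T)\cap\T\ne\emptyset$. The invertible operators with $\sigma_r(T)\cap\T=\emptyset$ are exactly the \emph{pseudo-hyperbolic} operators of Messaoudi et al.\ \cite[Proposition~3.7]{MNST}, and this class contains the invertible generalized hyperbolic operators. (A still wider class, which coincides with shadowing, is introduced in~\cite{DP2}.) One might hope that the gap between surjectivity and right invertibility is the only obstruction, so that pseudo-hyperbolicity implies generalized hyperbolicity. This is false, and it remains false after small perturbations.

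\begin{maintheorem}\label{thm:C}
Let $1<p<\infty$, $p\ne2$. There is a nonempty open subset of $GL(L^p[0,1])$ consisting of pseudo-hyperbolic operators that are not generalized hyperbolic.
\end{maintheorem}

By \cite[Theorem~C]{P}, such an operator has no right resolvent function on any neighborhood of $\T$, although $\T$ lies in its right resolvent set. Thus the Hilbert space existence theorem \cite[Proposition~9.17]{A}, on which Theorem~\ref{thm:known}(a) rests, has no counterpart on $L^p[0,1]$. See \cite{Go} for recent work on this existence problem.

The second obstruction is topological. As in Cowen--Douglas theory~\cite{CD}, we view the eigenspaces of $T$ as a bundle. Put
\[
K_\lambda=\ker(\lambda I-T),\qquad \lambda_t=e^{2\pi it},
\]
and suppose that $\sigma_r(T)\cap\T=\emptyset$. A \emph{frame} of $T$ is a norm continuous map $F\colon[0,1]\to L(W,X)$, where $W$ is a Banach space, such that $F(t)$ is an isomorphism of $W$ onto $K_{\lambda_t}$ for every $t$. Its \emph{monodromy} is the operator
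\[
F(0)^{-1}F(1)\in GL(W).
\]
We say that $T$ has \emph{trivial monodromy} if this operator lies in $GL_0(W)$. Frames exist, and the choice of frame is irrelevant (Lemma~\ref{lem:frame}). Our main tool is the following characterization.

\begin{maintheorem}\label{thm:D}
Let $X$ be a complex Banach space and $T\in L(X)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $T$ is generalized hyperbolic.
\item[(ii)] $\sigma_s(T)\cap\T=\emptyset$, and there is a closed subspace $E$ such that $X=K_\lambda\oplus E$ for all $\lambda\in\T$.
\item[(iii)] $\sigma_r(T)\cap\T=\emptyset$ and $T$ has trivial monodromy.
\end{enumerate}
\end{maintheorem}

Common complements correspond to right resolvent functions \cite[Section~9.2]{A}. Hence, for invertible $T$, the equivalence of (i) and (ii) is a reformulation of \cite[Theorem~C]{P}. The new point is that the homotopy condition (iii) suffices. There is no restriction on the monodromies that occur.

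\begin{maintheorem}\label{thm:E}
Let $W$ be a complex Banach space, $U\in GL(W)$ and $1\le p<\infty$. There is a pseudo-hyperbolic operator on $\ell^p(\Z,W\oplus W)$ that has a frame with monodromy $U$.
\end{maintheorem}

\begin{corollary}\label{cor:spaces}
Consider the following properties of $X$:
\begin{enumerate}
\item[($\alpha$)] every surjective operator in $L(X)$ is right invertible;
\item[($\beta$)] $GL(W)$ is connected for every complemented subspace $W$ of $X$.
\end{enumerate}
If \textup{($\beta$)} holds, then every pseudo-hyperbolic operator on $X$ is generalized hyperbolic. If \textup{($\alpha$)} and \textup{($\beta$)} hold, then the conjecture holds on $X$. Both implications are equivalences when $X$ is isomorphic to $\ell^p(\Z,X)$ for some $1\le p<\infty$.
\end{corollary}

The spaces $c_0$ and $\ell^p$, $1\le p<\infty$, satisfy ($\beta$), by the theorems of Pe\l czy\'nski \cite[Theorem~2.a.3]{LT} and Neubauer~\cite{Neu}. So, in contrast to Theorem~\ref{thm:C}, pseudo-hyperbolicity and generalized hyperbolicity coincide on these spaces. On a general space they differ only by a direct summand.

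\begin{corollary}\label{cor:summand}
An operator $T\in GL(X)$ is pseudo-hyperbolic if and only if $T\oplus T'$ is generalized hyperbolic for some invertible operator $T'$ on some Banach space.
\end{corollary}

We do not obtain a list of all spaces on which the conjecture holds. Such a list would have to include the hereditarily indecomposable spaces, on which shadowing implies hyperbolicity~\cite{BB}. We also do not know whether the conjecture can hold on a non-Hilbertian space $X$ isomorphic to $\ell^2(\Z,X)$.

Section~2 contains the proof of Theorem~\ref{thm:D}. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~3, and Theorems~\ref{thm:C} and~\ref{thm:E} in Section~4.

\section{Proof of Theorem~\ref{thm:D}}

We start with some standard facts. For projections $P,Q\in L(X)$, put
\begin{equation}\label{eq:theta}
\Theta(P,Q)=QP+(I-Q)(I-P)=I+(Q-P)(2P-I).
\end{equation}
Then $\Theta(P,Q)P=Q\Theta(P,Q)$. If $\|Q-P\|\,\|2P-I\|<1$, then $\Theta(P,Q)$ is invertible and maps $\ran P$ onto $\ran Q$.

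\begin{lemma}\label{lem:standard}
\textup{(a)} A continuous family of right (left) invertible operators in $L(Y,Z)$, indexed by a compact metric space, has a continuous family of right (left) inverses.

\textup{(b)} If $P_t$, $0\le t\le1$, is a continuous path of projections on $X$, then there is a continuous path $G_t$ in $GL(X)$ with $G_0=I$ and $G_tP_0=P_tG_t$.
\end{lemma}

\begin{proof}
(a) If $A(\omega_0)R_0=I$, then $R_0(A(\omega)R_0)^{-1}$ is a continuous right inverse of $A(\omega)$ near $\omega_0$. Convex combinations of right inverses are right inverses, so the local choices can be glued by a partition of unity. Left inverses are treated in the same way.

(b) Take a sufficiently fine partition $0=t_0<\dots<t_m=1$ and define inductively $G_t=\Theta(P_{t_j},P_t)G_{t_j}$ for $t_j\le t\le t_{j+1}$.
\end{proof}

\begin{lemma}\label{lem:frame}
Let $T\in L(X)$ and $\sigma_r(T)\cap\T=\emptyset$. Then $T$ has a frame with $W=K_1$ for which $F(0)$ is the inclusion map. If the monodromy of one frame lies in the component of the identity, then so does the monodromy of every frame.
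\end{lemma}

\begin{proof}
Let $R(\lambda)$, $\lambda\in\T$, be a continuous family of right inverses of $\lambda I-T$. Then
\begin{equation}\label{eq:Pi}
\Pi(\lambda)=I-R(\lambda)(\lambda I-T)
\end{equation}
is a continuous family of projections onto $K_\lambda$. Apply Lemma~\ref{lem:standard}(b) to $P_t=\Pi(\lambda_t)$ and take $F(t)=G_t|_{K_1}$.

Let $F$ and $F'$ be any two frames, defined on $W$ and $W'$, with monodromies $U$ and $U'$. Each $F(t)$ is injective with complemented range, so there is a continuous family of left inverses $L(t)$. Hence $A_t=F(t)^{-1}F'(t)=L(t)F'(t)$ is a continuous path of isomorphisms from $W'$ onto $W$. The path $A_0^{-1}UA_t$ in $GL(W')$ joins $A_0^{-1}UA_0$ to $A_0^{-1}UA_1=U'$. Thus $U\in GL_0(W)$ if and only if $U'\in GL_0(W')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Note that (ii) holds with a given closed subspace $E$ if and only if
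\begin{equation}\label{eq:bij}
(\lambda I-T)|_E\colon E\to X\quad\text{is bijective for all $\lambda\in\T$}.
\end{equation}

(i)$\Rightarrow$(ii). Let $A=T|_M\in L(M)$ and $B=(T|_N)^{-1}|_N\in L(N)$. Since $TBy=y$ for $y\in N$, the operator $B$ is bounded below. Therefore $E=M\oplus B(N)$ is closed. For $x\in M$ and $y\in N$,
\[
(\lambda I-T)(x+By)=(\lambda I-A)x+(\lambda B-I)y.
\]
For $\lambda\in\T$, the operators $\lambda I-A$ and $\lambda B-I$ are invertible on $M$ and $N$, respectively. This gives~\eqref{eq:bij}.

\smallskip
(ii)$\Rightarrow$(iii). The inverse $R(\lambda)$ of the operator in~\eqref{eq:bij} is a continuous family of right inverses of $\lambda I-T$. With this choice, \eqref{eq:Pi} is the projection onto $K_\lambda$ along $E$. As $K_1$ is also a complement of $E$, the map $F(t)=\Pi(\lambda_t)|_{K_1}$ is a frame. It satisfies $F(0)=F(1)$.

\smallskip
(iii)$\Rightarrow$(ii). Let $F$ be a frame with monodromy $U\in GL_0(W)$, and let $U_t$ be a path in $GL(W)$ from $I$ to $U^{-1}$. Since $F(1)U_1=F(0)U_0$, the formula $\gamma(\lambda_t)=F(t)U_t$ defines a continuous map $\gamma\colon\T\to L(W,X)$, and $\gamma(\lambda)$ is an isomorphism onto $K_\lambda$. By Lemma~\ref{lem:standard}(a), there is a continuous $L\colon\T\to L(X,W)$ with $L(\lambda)\gamma(\lambda)=I_W$. The Fej\'er means of $L$ converge to $L$ uniformly in the operator norm. Hence one of them, say $\Lambda(\lambda)=\sum_{k=-n}^n\Lambda_k\lambda^k$, satisfies
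\[
\|\Lambda(\lambda)\gamma(\lambda)-I_W\|<1,\qquad\lambda\in\T.
\]
We now remove the dependence on $\lambda$ by substituting $T$ for it. Define
\begin{equation}\label{eq:Phi}
\Phi=\sum_{k=-n}^n\Lambda_kT^{n+k}\in L(X,W).
\end{equation}
Since $T\gamma(\lambda)=\lambda\gamma(\lambda)$, we have
\[
\Phi\gamma(\lambda)=\lambda^n\Lambda(\lambda)\gamma(\lambda)\in GL(W),\qquad\lambda\in\T.
\]
So $\Phi$ maps each $K_\lambda$ bijectively onto $W$. This means that $X=K_\lambda\oplus E$ with $E=\ker\Phi$.

\smallskip
(ii)$\Rightarrow$(i). We adapt the Laurent series argument of \cite[Section~2]{P} so that it covers noninvertible operators. The operator in~\eqref{eq:bij} is invertible for $\lambda$ in an annulus around $\T$, and its inverse $R(\lambda)$ is holomorphic there. Write $R(\lambda)=\sum_{n\in\Z}C_n\lambda^n$. Then $\ran C_n\subseteq E$, and $\|C_n\|\le c\,\theta^{|n|}$ for some $c>0$ and $\theta\in(0,1)$. Put $P=C_{-1}$ and $V=-C_0$. Comparing coefficients in $(\lambda I-T)R(\lambda)=I$, we get
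\begin{equation}\label{eq:rec}
TV=I-P,\qquad TC_n=C_{n-1}\quad(n\ne0).
\end{equation}
In particular, $C_{-n-1}=T^nP$ for $n\ge0$. For $k\ge0$ and $\lambda\in\T$, telescoping gives
\[
(\lambda I-T)\sum_{n=0}^\infty\lambda^{-n-1}C_{-n-k-1}=C_{-k-1},\qquad
(\lambda I-T)\sum_{n=0}^\infty\lambda^{n}C_{n+k+1}=-C_k.
\]
Both sums have range in $E$, so~\eqref{eq:bij} yields
\[
R(\lambda)C_{-k-1}=\sum_{n=0}^\infty\lambda^{-n-1}C_{-n-k-1},\qquad
R(\lambda)C_k=-\sum_{n=0}^\infty\lambda^nC_{n+k+1}.
\]
The coefficients of $\lambda^{-1}$ and $\lambda^0$ in these identities give
\[
PC_{-k-1}=C_{-k-1},\qquad VC_{-k-1}=0,\qquad PC_k=0,\qquad VC_k=C_{k+1}.
\]
Consequently,
\begin{equation}\label{eq:alg}
P^2=P,\qquad VP=VTP=PV=0,\qquad V^{k+1}=-C_k,
\end{equation}
and the last relation shows that $r(V)<1$.

By~\eqref{eq:rec} and~\eqref{eq:alg}, $VTV=V(I-P)=V$. Hence $VT$ is a projection with range $N=\ran V$. Let $M=\ker VT$, so that $X=M\oplus N$.

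If $x\in M$, then $(I-P)Tx=TVTx=0$, that is, $Tx=PTx$. Therefore $VT(Tx)=VTPTx=0$, and $T(M)\subseteq M$. Moreover, $T^{n+1}x=T^nPTx=C_{-n-1}Tx$, which gives $r(T|_M)\le\theta<1$.

On $N$ we have $VT=I$, so $T|_N$ is injective and its inverse is the restriction of $V$ to $T(N)$. The space $T(N)=\ran TV=\ker P$ is closed, and it contains $N$ because $PV=0$. Finally, $r((T|_N)^{-1}|_N)=r(V|_N)\le r(V)<1$. Thus $T$ is generalized hyperbolic.
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}

We collect the known results that we need.

\begin{theorem}\label{thm:tools}
\textup{(a)} \textup{(K\"othe \cite{Ko})} Every complemented subspace of real or complex $\ell^1(\Gamma)$ is isomorphic to $\ell^1(\Delta)$ for some set $\Delta$.

\textup{(b)} \textup{(Rosenthal \cite[Lemma~1.1]{R1})} Let $\Delta$ be an infinite set, let $(\nu_\alpha)_{\alpha\in\Delta}$ be a uniformly bounded family of positive measures defined on all subsets of $\Delta$, and let $\epsilon>0$. There is $\Delta_1\subseteq\Delta$ with $|\Delta_1|=|\Delta|$ such that $\nu_\alpha(\Delta_1\setminus\{\alpha\})<\epsilon$ for all $\alpha\in\Delta_1$.

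\textup{(c)} For $1\le s<\infty$, $s\ne2$, there is an isomorphic embedding $J\colon\ell^s\to\ell^s$ that is not left invertible \textup{(\cite{R2} for $s>2$, \cite{BDGJN} for $1<s<2$, \cite{Bo} for $s=1$)}.
\end{theorem}

The complex case of (c) follows from the real one, because the real part of a left inverse of the complexification of $J$ is a left inverse of $J$.

We also use Whitehead's path. For $U\in GL(W)$, let $\rho_t$ be the rotation of $W\oplus W$ through the angle $\pi t/2$, and put
\begin{equation}\label{eq:white}
H_t=\diag(U,I)\,\rho_t\,\diag(U^{-1},I)\,\rho_t^{-1},\qquad 0\le t\le1.
\end{equation}
This is a path in $GL(W\oplus W)$ from $H_0=I$ to $H_1=\diag(U,U^{-1})$.

For countable $\Delta$, the next result is contained in~\cite{Neu}. We prove it for all $\Delta$ by the method of Kuiper~\cite{Ku} and Neubauer (see also~\cite{Mi}).

\begin{proposition}\label{prop:conn}
For every set $\Delta$, the group of invertible operators on complex $\ell^1(\Delta)$ is connected.
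\end{proposition}

\begin{proof}
We may assume that $\Delta$ is infinite. Let $Z=\ell^1(\Delta)$, with unit vectors $e_\alpha$. Let $U\in GL(Z)$ and $\epsilon=1/(2+\|U^{-1}\|)$. After multiplying $U$ on the right by a diagonal isometry, which lies in $GL_0(Z)$, we may assume that $(Ue_\alpha)_\alpha\ge0$ for all $\alpha$.

Apply Theorem~\ref{thm:tools}(b) to the measures $\nu_\alpha(A)=\sum_{\beta\in A}|(Ue_\alpha)_\beta|$. By shrinking $\Delta_1$, we arrange that both $\Delta_1$ and $\Delta_2=\Delta\setminus\Delta_1$ have cardinality $|\Delta|$. Let $Z_k=\ell^1(\Delta_k)$, let $\iota\colon Z_1\to Z$ be the inclusion, and let $\kappa\colon Z\to Z_1$ be the coordinate projection. Then $\kappa U\iota=D+O$, where $D$ is diagonal with nonnegative entries and $\|O\|\le\epsilon$.

\begin{claim}
The operator $J_t=(1-t)\iota+tU\iota$ is left invertible for $0\le t\le1$.
\end{claim}

Indeed, if $1-t>\epsilon$, then $\kappa J_t=(1-t)I+tD+tO$ is invertible, since $(1-t)I+tD$ has an inverse of norm at most $1/(1-t)$. If $1-t\le\epsilon$, then $(1-t)\|U^{-1}\|\le1-2\epsilon<t$, and so $\kappa U^{-1}J_t=tI+(1-t)\kappa U^{-1}\iota$ is invertible.

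\begin{claim}
$U$ lies in the component of $I_{Z_1}\oplus U_2$ for some $U_2\in GL(Z_2)$.
\end{claim}

Choose continuous left inverses $L_t$ of $J_t$, and apply Lemma~\ref{lem:standard}(b) to the projections $J_tL_t$. We obtain a path $G_t$ in $GL(Z)$ with $G_0=I$ and $G_t(Z_1)=\ran J_t$. Then $G_t^{-1}J_t$ is a path in $GL(Z_1)$ starting at the identity. Let $U_1=G_1^{-1}U\iota\in GL_0(Z_1)$ be its endpoint. With respect to $Z=Z_1\oplus Z_2$,
\[
G_1^{-1}U=\begin{pmatrix}U_1&*\\0&U_2\end{pmatrix}.
\]
Here $U_2$ is invertible, because $G_1^{-1}U$ and $U_1$ are. Scaling the corner to zero and deforming $U_1$ to the identity proves Claim~2.

Finally, identify $Z_1$ with $\ell^1(\N,Z_2)$. Then $Z$ is an $\ell^1$-sum of copies of $Z_2$, and $I_{Z_1}\oplus U_2$ becomes
\[
\diag(U_2,I,I,\dots)=\diag(U_2,U_2^{-1},U_2,U_2^{-1},\dots)\,\diag(I,U_2,U_2^{-1},U_2,\dots).
\]
Each factor lies in $GL_0(Z)$, as we see by using the path~\eqref{eq:white} for $U_2$ in all the $2\times2$ blocks simultaneously.
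\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{Complex scalars.} By Theorems~\ref{thm:DP} and~\ref{thm:D}, it suffices to show that $\sigma_s(T)\cap\T=\emptyset$ implies condition (iii) of Theorem~\ref{thm:D}.

Every surjective operator on $X$ is right invertible. On a Hilbert space, this is because its kernel is complemented. On $\ell^1(\Gamma)$, the open mapping theorem provides a bounded family of preimages of the unit vectors, and this family defines a right inverse. Hence $\sigma_r(T)\cap\T=\emptyset$, and $K_1$ is complemented.

If $K_1$ is a Hilbert space, then the polar decomposition and the spectral theorem show that every element of $GL(K_1)$ is a product of two exponentials. So $GL(K_1)$ is connected. If $X=\ell^1(\Gamma)$, then $GL(K_1)$ is connected by Theorem~\ref{thm:tools}(a) and Proposition~\ref{prop:conn}. In both cases the monodromy of $T$ is trivial.

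\smallskip
\emph{Real scalars.} Taking real and imaginary parts, we see that $T$ has the (positive) shadowing property if and only if its complexification $T_\C$ has it. If $T$ is generalized hyperbolic, then so is $T_\C$. It remains to show that $T$ is generalized hyperbolic when $\sigma_s(T_\C)\cap\T=\emptyset$.

We run the proof of Theorem~\ref{thm:D} for $T_\C$ with choices that respect conjugation. For an operator $A$ between complexified spaces, write $\overline Ax=\overline{A\overline x}$, and call $A$ real if $\overline A=A$. Conjugation maps $K_\lambda$ onto $K_{\overline\lambda}$.

The real spaces $W_\pm=\ker(\pm I-T)$ are kernels of surjections, so they are complemented in $X$. Thus both are isomorphic to Hilbert spaces, or both are isomorphic to spaces $\ell^1(\Delta_\pm)$. Their complexifications $K_{\pm1}$ are isomorphic by Lemma~\ref{lem:frame}. Hence $W_+$ and $W_-$ have the same finite dimension, or are infinite-dimensional with the same density character. It follows that there is a real isomorphism $A\colon K_1\to K_{-1}$.

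Take the frame $F$ of Lemma~\ref{lem:frame}. Since $GL(K_1)$ is connected, we may multiply $F$ on the right by a path in $GL(K_1)$ starting at $I$ so that $F(1/2)=A$. Now $F(0)$ and $F(1/2)$ are real. Therefore
\[
\gamma(\lambda_t)=F(t),\qquad\gamma(\overline{\lambda_t})=\overline{F(t)},\qquad0\le t\le1/2,
\]
defines a continuous family of isomorphisms $\gamma(\lambda)\colon K_1\to K_\lambda$ with $\gamma(\overline\lambda)=\overline{\gamma(\lambda)}$.

If $L(\lambda)$ is a continuous family of left inverses of $\gamma(\lambda)$, then so is $\frac12\bigl(L(\lambda)+\overline{L(\overline\lambda)}\bigr)$, and the latter has real Fourier coefficients. With this choice, the operator $\Phi$ in~\eqref{eq:Phi} is real, and $E=\ker\Phi$ is invariant under conjugation. Hence $R(\overline\lambda)=\overline{R(\lambda)}$, and all the coefficients $C_n$ are real. The projection $VT_\C$ is then real, so $M$ and $N$ are complexifications of closed subspaces of $X$. These subspaces show that $T$ is generalized hyperbolic.
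\end{proof}

We turn to the counterexamples. If $X=X_1\oplus X_2$ and $T\in GL(X_1)$, then $T\oplus2I$ has the same eigenspaces over $\T$ as $T$. Its surjective and right spectra also meet $\T$ in the same sets as those of $T$. By Theorems~\ref{thm:DP} and~\ref{thm:D}, we obtain the following.

\begin{lemma}\label{lem:sum}
Each of shadowing, pseudo-hyperbolicity and generalized hyperbolicity holds for $T\oplus2I$ if and only if it holds for $T$. In particular, if the conjecture fails on a complemented subspace of $X$, then it fails on $X$.
\end{lemma}

Our constructions use a vector-valued version of the weighted shift of~\cite{Ber}. Let $Y$ be a Banach space, let $\mathcal Y$ be $\ell^p(\Z,Y)$, $1\le p\le\infty$, or $c_0(\Z,Y)$, and let $b>1$. Define $S\in GL(\mathcal Y)$ by
\begin{equation}\label{eq:shift}
(Sx)_n=b\,x_{n+1}\quad(n\ge0),\qquad(Sx)_n=b^{-1}x_{n+1}\quad(n<0).
\end{equation}
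Then $\|S^{\pm1}\|\le b$. The operator $S$ is generalized hyperbolic, with $M$ and $N$ the spaces of sequences supported on $n\le0$ and on $n\ge1$, respectively. Hence $\sigma_r(S)\cap\T=\emptyset$. For $\lambda\in\T$, the map
\begin{equation}\label{eq:eta}
\eta(\lambda)y=\bigl(\lambda^nb^{-|n|}y\bigr)_{n\in\Z},\qquad y\in Y,
\end{equation}
is an isomorphism of $Y$ onto $\ker(\lambda I-S)$, and it depends norm continuously on $\lambda$.

The idea of starting from a surjection without a right inverse is due to \cite{P,MNST}. In the next result, the target of the surjection need not be isomorphic to its square.

\begin{proposition}\label{prop:nonsplit}
If some surjection $q\in L(Y,Z)$ is not right invertible, then the conjecture fails on $\mathcal Y\oplus Z$.
\end{proposition}

\begin{proof}
Define $T(x,z)=(Sx,z+qx_0)$. This operator is triangular with invertible diagonal, so it is invertible. We have
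\[
(\lambda I-T)(x,z)=\bigl((\lambda I-S)x,\ (\lambda-1)z-qx_0\bigr).
\]
Given $\lambda\in\T$ and $(u,v)\in\mathcal Y\oplus Z$, choose $x$ with $(\lambda I-S)x=u$, and then $y\in Y$ with $qy=-v-qx_0$. Then $(\lambda I-T)(x+\eta(\lambda)y,0)=(u,v)$. By Theorem~\ref{thm:DP}, $T$ has the shadowing property.

Suppose that $I-T$ has a right inverse $R$, and write $R(0,v)=(x(v),z(v))$. Then $v\mapsto-x(v)_0$ is a right inverse of $q$, a contradiction. So $1\in\sigma_r(T)$, and $T$ is not generalized hyperbolic by Theorem~\ref{thm:D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(a) Let $Y$ be $c_0$ or $\ell^p$, $1<p\le\infty$, $p\ne2$, and form $\mathcal Y$ with the same type of sum. Then $\mathcal Y\oplus Y$ is isomorphic to $Y$. By Lemma~\ref{lem:sum} and Proposition~\ref{prop:nonsplit}, it suffices to find a surjection $q\in L(Y)$ that is not right invertible. For $1<p<\infty$, take $q=J^*$, where $J$ is given by Theorem~\ref{thm:tools}(c) with $1/s+1/p=1$, and use reflexivity.

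For $c_0$ and $\ell^\infty$, take $J$ with $s=1$, scaled so that $\|Jx\|\ge2\|x\|$. Let $\kappa_m$ be the coordinate projection of $\ell^1$ onto the span $\ell^1_m$ of the first $m$ unit vectors. Choose $m_n$ so large that the operator
\[
J_n=\kappa_{m_n}J|_{\ell^1_n}\colon\ell^1_n\to\ell^1_{m_n}
\]
satisfies $\|J_nx\|\ge\|x\|$. The image of the unit ball under $J_n^*\colon\ell^\infty_{m_n}\to\ell^\infty_n$ then contains the unit ball. So $q=\bigoplus_nJ_n^*$, acting on the $c_0$-sums or on the $\ell^\infty$-sums, is a surjection of $Y$ onto $Y$.

If $q$ had a right inverse, its diagonal blocks would be uniformly bounded right inverses $R_n$ of $J_n^*$. The operators $L_n=R_n^*\kappa_{m_n}\in L(\ell^1)$ would then be uniformly bounded, with $L_nJx=x$ for $x\in\ell^1_n$. Their pointwise weak$^*$ limit in $\ell^1=c_0^*$ along a free ultrafilter would be a left inverse of $J$. This is impossible.

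(b) If $X$ is isomorphic to $\ell^1$, then Theorem~\ref{thm:A} applies. Suppose that it is not, and write $X\cong\ell^1\oplus Z$. Since $Z$ is separable, there is a surjection $q\colon\ell^1\to Z$. If $q$ were right invertible, then $Z$ would be isomorphic to a complemented subspace of $\ell^1$, and Theorem~\ref{thm:tools}(a) would give $X\cong\ell^1$. So Proposition~\ref{prop:nonsplit} applies, and the conjecture fails on $\ell^1(\Z,\ell^1)\oplus Z\cong X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
(a) The positive cases follow from Theorem~\ref{thm:A}. An infinite-dimensional $L^p(\mu)$ has a complemented copy of $\ell^p$, so Theorem~\ref{thm:B}(a) covers $p\notin\{1,2\}$. If $\mu$ is not purely atomic, then $L^1(\mu)$ has a complemented copy of $L^1[0,1]$. The latter space is separable, has a complemented copy of $\ell^1$, and is not isomorphic to $\ell^1$. Now apply Theorem~\ref{thm:B}(b) and Lemma~\ref{lem:sum}.

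(b) A nonreflexive Banach lattice has a closed sublattice that is lattice isomorphic to $c_0$ or to $\ell^1$, and a sublattice of the second kind is complemented \cite[Sections~2.3 and~2.4]{MN}. In a separable space, a copy of $c_0$ is complemented by Sobczyk's theorem \cite[Theorem~2.f.5]{LT}. These facts pass to complexifications, and Theorems~\ref{thm:A} and~\ref{thm:B} give the result.
\end{proof}

\section{Proofs of Theorems~\ref{thm:C} and~\ref{thm:E}}

To prove Theorem~\ref{thm:E}, we construct a loop of projections with the required twist and make it holomorphic. We then use it to cut a direct summand out of the shift~\eqref{eq:shift}.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $Y=W\oplus W$, let $P_0$ be the projection onto the first summand, and let $H_t$ be the path~\eqref{eq:white}. Since $H_0=I$ and $H_1$ commutes with $P_0$, the formula $P(\lambda_t)=H_tP_0H_t^{-1}$ defines a continuous family of projections on $Y$, indexed by $\T$.

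\begin{claim}
There is a holomorphic projection-valued function $Q$ on an annulus around $\T$ such that $\Theta(\lambda):=\Theta(P(\lambda),Q(\lambda))$ is invertible for all $\lambda\in\T$.
\end{claim}

Let $A_k$ be the Fej\'er means of $P$. They are Laurent polynomials that converge to $P$ uniformly on $\T$. The spectrum of $P(\lambda)$ lies in $\{0,1\}$. By compactness, for large $k$, the operator $\zeta I-A_k(\lambda)$ is invertible whenever $|\zeta-1|=1/2$ and $\lambda$ lies in some annulus around $\T$, which may depend on $k$. The Riesz projections
\[
\frac1{2\pi i}\int_{|\zeta-1|=1/2}(\zeta I-A_k(\lambda))^{-1}\,d\zeta
\]
are holomorphic on this annulus, and they converge to $P(\lambda)$ uniformly on $\T$ as $k\to\infty$. By~\eqref{eq:theta}, any sufficiently large $k$ gives the function $Q$ of Claim~3.

Write $Q(\lambda)=\sum_{n\in\Z}Q_n\lambda^n$, and choose $b>1$ with $\sum_n\|Q_n\|b^{|n|}<\infty$. Let $S$ and $\eta$ be given by \eqref{eq:shift} and~\eqref{eq:eta} on $\mathcal Y=\ell^p(\Z,Y)$, with this $b$. Let each $Q_n$ act on $\mathcal Y$ coordinatewise, so that it commutes with $S$. The series
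\[
\mathbf Q=\sum_{n\in\Z}Q_nS^n
\]
converges absolutely, and $\mathbf Q$ commutes with $S$. The identity $Q(\lambda)^2=Q(\lambda)$ gives $\sum_jQ_jQ_{n-j}=Q_n$, so $\mathbf Q$ is a projection. Also,
\begin{equation}\label{eq:inter}
\mathbf Q\,\eta(\lambda)=\eta(\lambda)Q(\lambda),\qquad\lambda\in\T.
\end{equation}
Define
\[
T=S\mathbf Q+2(I-\mathbf Q).
\]
This operator is invertible, with inverse $S^{-1}\mathbf Q+\frac12(I-\mathbf Q)$. If $\lambda\in\T$ and $R$ is a right inverse of $\lambda I-S$, then $\mathbf QR\mathbf Q+(\lambda-2)^{-1}(I-\mathbf Q)$ is a right inverse of $\lambda I-T$. Thus $T$ is pseudo-hyperbolic.

By~\eqref{eq:inter}, for $\lambda\in\T$,
\[
\ker(\lambda I-T)=\ker(\lambda I-S)\cap\ran\mathbf Q=\eta(\lambda)\bigl(\ran Q(\lambda)\bigr).
\]
Now $H_t$ maps $W\oplus\{0\}$ onto $\ran P(\lambda_t)$, and $\Theta(\lambda_t)$ maps this space onto $\ran Q(\lambda_t)$. Hence
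\[
F(t)w=\eta(\lambda_t)\Theta(\lambda_t)H_t(w,0),\qquad w\in W,
\]
is a frame of $T$. Since $H_1(w,0)=(Uw,0)$, we have $F(1)=F(0)U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $W=\ell^p\oplus\ell^2$ and define $U\in GL(W)$ by
\[
U(x,y)=\bigl((x_2,x_3,\dots),(x_1,y_1,y_2,\dots)\bigr).
\]
We recall Douady's argument~\cite{Do} showing that $U\notin GL_0(W)$. Let $A=(A_{jk})\in GL(W)$ have inverse $(B_{jk})$. Then
\[
A_{11}B_{11}=I-A_{12}B_{21},\qquad B_{11}A_{11}=I-B_{12}A_{21}.
\]
By Pitt's theorem \cite[Proposition~2.c.3]{LT}, every operator from $\ell^r$ to $\ell^s$ is compact if $1\le s<r<\infty$. Thus $A_{12}B_{21}$ and $B_{12}A_{21}$ are compact, and $A_{11}$ is Fredholm. Its index is locally constant on $GL(W)$. It equals $0$ at $I$ and $1$ at $U$.

By Theorems~\ref{thm:E} and~\ref{thm:D}, there is a pseudo-hyperbolic operator on $\ell^p(\Z,W\oplus W)$ that is not generalized hyperbolic. The space $L^p[0,1]$ has complemented copies of $\ell^p$ and of $\ell^2$, the latter spanned by the Rademacher functions. It is also isomorphic to $\ell^p(\Z,L^p[0,1])$. So it has a complemented copy of $\ell^p(\Z,W\oplus W)$. Lemma~\ref{lem:sum} now gives a pseudo-hyperbolic operator $T$ on $L^p[0,1]$ that is not generalized hyperbolic. By Theorem~\ref{thm:D}, its monodromy is nontrivial.

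Let $R(\lambda)$ and $\Pi(\lambda)$ be as in~\eqref{eq:Pi}, and let $F$ be a frame of $T$. Every $T'$ sufficiently close to $T$ is invertible, and
\[
R'(\lambda)=R(\lambda)\bigl((\lambda I-T')R(\lambda)\bigr)^{-1},\qquad\lambda\in\T,
\]
is a continuous family of right inverses of $\lambda I-T'$. The corresponding projections $\Pi'(\lambda)$ tend to $\Pi(\lambda)$ uniformly on $\T$ as $T'\to T$. Hence, for $T'$ near $T$, the map $t\mapsto\Theta(\Pi(\lambda_t),\Pi'(\lambda_t))F(t)$ is a frame of $T'$ with the same monodromy as $F$. So $T'$ is pseudo-hyperbolic and, by Theorem~\ref{thm:D}, not generalized hyperbolic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spaces}]
The space $K_1$ is complemented whenever $1\notin\sigma_r(T)$, so the two implications follow from Theorems~\ref{thm:DP} and~\ref{thm:D}. Now let $X\cong\ell^p(\Z,X)$. If $W$ is a complemented subspace of $X$ with $GL(W)$ disconnected, then $X$ has a complemented copy of $\ell^p(\Z,W\oplus W)$. Theorems~\ref{thm:E} and~\ref{thm:D} and Lemma~\ref{lem:sum} give a pseudo-hyperbolic operator on $X$ that is not generalized hyperbolic. This operator has the shadowing property. If ($\alpha$) fails, then the conjecture fails on $\ell^p(\Z,X)\oplus X\cong X$ by Proposition~\ref{prop:nonsplit}.
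\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:summand}]
If $T\oplus T'$ is generalized hyperbolic, then
\[
\sigma_r(T)\cap\T\subseteq\sigma_r(T\oplus T')\cap\T=\emptyset.
\]
Conversely, let $T$ be pseudo-hyperbolic and let $F$ be a frame with monodromy $U$. By Theorem~\ref{thm:E}, some pseudo-hyperbolic operator $T'$ has a frame $F'$ with monodromy $U^{-1}$. The frame $F\oplus F'$ of $T\oplus T'$ has monodromy $\diag(U,U^{-1})$, which lies in the component of the identity by~\eqref{eq:white}. By Theorem~\ref{thm:D}, $T\oplus T'$ is generalized hyperbolic.
\end{proof}

\end{document}
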